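\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Hd}{\mathcal H}
\newcommand{\tr}{{\rm tr\,}}
\newcommand{\Int}{{\rm int\,}}

\title[Enclosure inequalities for total mean curvature]{Enclosure inequalities for the total mean curvature of nonconvex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every dimension, a closed Euclidean hypersurface has at least as much total absolute mean curvature as any convex body which it encloses. An integral formula for foliations gives local and weighted forms of this inequality, and we also obtain a sharp lower bound in terms of projections of codimension two.
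\end{abstract}

\maketitle

\section{Introduction}

The first three coefficients of the Steiner polynomial of a convex body in $\R^{n+1}$ are, up to normalization, its volume, its surface area and its total mean curvature. All three increase with the body. For the first two, convexity of the larger set plays no role. For the third one the situation is different. If a hypersurface moves with outward speed $v$, then \cite{Rei}
\begin{equation}\label{eq:Reilly}
\frac{d}{ds}\int H=2\int \sigma_2\, v,
\end{equation}
where $H$ is the sum and $\sigma_2$ the second elementary symmetric function of the principal curvatures. Thus an outward motion may lower $\int H$, even among hypersurfaces with $H>0$.

This raises the following question. Suppose that an arbitrary closed hypersurface $\Sigma$ encloses a convex body $K$. Is it true that
\begin{equation}\label{eq:enclosure}
\int_\Sigma |H|\geq \int_{\partial K}H\ ?
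\end{equation}
We show that the answer is positive in all dimensions.

The question is a companion of the problem of proving the Minkowski inequality
\begin{equation}\label{eq:Mink}
\int_\Sigma|H|\geq n\,\Hd^n(\mathbb S^n)^{\frac1n}\,\Hd^n(\Sigma)^{\frac{n-1}{n}}
\end{equation}
without convexity (see \cite{DHMT}). Inequality \eqref{eq:Mink} holds for star-shaped mean convex hypersurfaces \cite{GL} and, by an argument of Huisken based on \cite{HI}, for outward minimizing ones. Agostiniani, Fogagnolo and Mazzieri \cite{AFM} proved it for all smooth bounded domains, with the area of the minimizing hull on the right hand side. Their theorem gives \eqref{eq:enclosure} for such domains when $K$ is a ball, but loses a factor for other bodies. In $\R^3$ inequality \eqref{eq:Mink} has very recently been proved for embedded surfaces by Li and Li \cite{LL}, Fogagnolo and Mazzieri \cite{FM}, and Luo and Wei \cite{LW}. The last two papers are the closest to ours. They compare a surface with its convex hull through the mean width, by an estimate which goes back to Topping \cite{Top}. For $n\geq3$ no comparison with the convex hull is possible, since a long thin spike carries arbitrarily little total mean curvature.

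We do not settle \eqref{eq:Mink} for $n\geq 3$. We settle \eqref{eq:enclosure}, which to our knowledge was not known in these dimensions, and we prove it in several stronger forms.

In Sections 2 and 3 we study the least perimeter of a set containing a parallel set. We compute its variation and observe that the contact set can only shrink when the radius grows. In Section 4 we express the mean curvature of parallel hypersurfaces by the mixed symmetric functions of two endomorphisms.

Section 5 contains an integral formula for a foliation by closed hypersurfaces (Proposition \ref{prop:formula}) and the main inequality (Theorem \ref{thm:main}).

In Section 6 we deduce \eqref{eq:enclosure} with an arbitrary support function as a weight, together with a local version and the case of equality (Corollaries \ref{cor:local} and \ref{cor:enclosure}). We show that a star-shaped, strictly mean convex $K$ satisfies \eqref{eq:enclosure} for all $\Sigma$ exactly when its scalar curvature is nonnegative (Corollary \ref{cor:star}). Finally, we prove the sharp inequality
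\begin{equation*}
\int_\Sigma|H|\geq 2\pi n\int_{G(n+1,n-1)}\Hd^{n-1}(\pi_V\Sigma)\,dV,
\end{equation*}
which extends the mean width estimate to all dimensions (Theorem \ref{thm:proj}). The regularity of the hulls is proved in the Appendix.

In what follows $n\geq2$ and hypersurfaces are smooth. We write $|\cdot|$ for Lebesgue measure, $P$ for perimeter and $f^{\pm}=\max(\pm f,0)$. The shape operator of a hypersurface with unit normal $\nu$ is $S=D\nu$, and boundaries of domains carry the outer normal. Convex bodies have interior points. A domain is star-shaped if $\la x-x_0,\nu\ra>0$ on its boundary for some $x_0$.

\section{Minimizing hulls of parallel sets}

We begin with the standard construction of the hull (compare \cite{HI}). For a bounded open set $U\subset\R^{n+1}$ put
\begin{equation*}
c(U)=\inf\{P(F):\ |F|<\infty,\ |U\setminus F|=0\}.
\end{equation*}
Intersection with a large ball does not increase perimeter, so the infimum is attained. The inequality $P(E\cup F)+P(E\cap F)\leq P(E)+P(F)$ gives
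\begin{equation}\label{eq:submod}
c(U\cup U')+c(U\cap U')\leq c(U)+c(U').
\end{equation}
It also shows that if $U\subset U'$, and $E$, $F$ are minimizers for $U$, $U'$, then $E\cup F$ is a minimizer for $U'$. The volumes of the minimizers for $U$ are bounded by the isoperimetric inequality. By lower semicontinuity there is therefore a largest one, up to null sets. We call it the {\it hull} of $U$. The hull is monotone in $U$ and commutes with translations.

Fix a convex body $B$ with smooth boundary of positive curvature and with $0\in\Int B$. Let $h$ be its support function and $\|\cdot\|$ its gauge. For a unit vector $u$, the point of $\partial B$ with normal $u$ is $\nabla h(u)$, and the gradient of the gauge at this point is $u/h(u)$. Choose $\rho>0$ such that $\Int B$ is a union of open balls of radius $\rho$, one of which is centered at $0$. For a nonempty compact set $L$ and $t>0$ the {\it parallel set} is
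\begin{equation*}
L^t=L+t\,\Int B.
\end{equation*}
The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:reg}
The points having a neighborhood contained, up to a null set, in the hull of $L^t$ form a bounded open representative $E=E(L,t)\supset L^t$ of this hull. Put $\Gamma=\overline{L^t}\setminus E\subset\partial E$. Then:
\begin{enumerate}
\item Near the compact set $\Gamma$ the boundary $\partial E$ is a $C^1$ hypersurface, with outer normal $\nu_E$.
\item There is a function $H_E$ on $\Gamma$ with $0\leq H_E\leq (n+1)/(t\rho)$ such that, for every smooth vector field $Z$ with compact support,
\begin{equation*}
\frac{d}{d\delta}P\big(({\rm id}+\delta Z)E\big)_{\delta=0}=\int_\Gamma H_E\la Z,\nu_E\ra.
\end{equation*}
\item Let $Y$ be an immersed hypersurface with unit normal $\nu_Y$ and mean curvature $H_Y$. Then $H_E(Y(p))=H_Y(p)$ for almost every $p$ such that $Y(p)\in\Gamma$ and $\nu_Y(p)=\nu_E(Y(p))$.
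\end{enumerate}
\end{lemma}

With these representatives, inclusions between hulls hold pointwise. We call $\Gamma$ the {\it contact set}.

A unit vector $u$ is an {\it exterior normal} of $L$ at $z\in L$ if, for some $\varepsilon>0$, the open ball with center $z+\varepsilon u$ and radius $\varepsilon$ misses $L$. Let $x\in\Gamma$, and take $z\in L$ with $\|x-z\|=t$. The set $z+t\,\Int B$ lies in $E$ and touches $\partial E$ at $x$. Hence
\begin{equation}\label{eq:foot}
x=z+t\,\nabla h(\nu_E(x)).
\end{equation}
In particular $z$ is unique. We call it the {\it foot} of $x$. Since $x-t\,\Int B$ misses $L$, the vector $\nu_E(x)$ is an exterior normal of $L$ at the foot.

Now let the set move. Let $Q$ be a compact metric space and let $\gamma(q,s)\in\R^{n+1}$ be continuous in $(q,s)$ together with $\partial_s\gamma$, where $q\in Q$ and $s$ ranges over an interval. Let $t(s)>0$ be of class $C^1$. Put
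\begin{equation*}
L_s=\gamma(Q,s),\qquad g(s)=c\big(L_s^{t(s)}\big).
\end{equation*}
Fix $s$, and let $E$, $\Gamma$ belong to $L_s^{t(s)}$. For $x\in\Gamma$ denote by $\overline v(x)$ and $\underline v(x)$ the maximum and the minimum of
\begin{equation*}
\la\partial_s\gamma(q,s),\nu_E(x)\ra+t'(s)\,h(\nu_E(x))
\end{equation*}
over those $q$ for which $\gamma(q,s)$ is the foot of $x$.

\begin{theorem}\label{thm:var}
The function $g$ is locally Lipschitz and
\begin{align}
\limsup_{\delta\downarrow0}\frac{g(s+\delta)-g(s)}{\delta}&\leq\int_\Gamma H_E\,\overline v,\label{eq:upper}\\
\liminf_{\delta\downarrow0}\frac{g(s)-g(s-\delta)}{\delta}&\geq\int_\Gamma H_E\,\underline v.\label{eq:lower}
\end{align}
\end{theorem}

\begin{proof}
{\it The two inequalities.} The function $\overline v$ is bounded and upper semicontinuous on $\Gamma$. Take a continuous $w\geq\overline v$, a number $\eta>0$, and a smooth field $Z$ with compact support such that
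\begin{equation*}
w<\la Z,\nu_E\ra<w+\eta\quad\textrm{on }\Gamma.
\end{equation*}
We claim that $({\rm id}+\delta Z)E\supset L_{s+\delta}^{t(s+\delta)}$ for small $\delta>0$. Otherwise, as ${\rm id}+\delta Z$ is a diffeomorphism, there are $\delta_j\downarrow 0$, $x_j\notin E$ and $q_j\in Q$ with
\begin{equation*}
\|x_j+\delta_jZ(x_j)-\gamma(q_j,s+\delta_j)\|<t(s+\delta_j),\qquad \|x_j-\gamma(q_j,s)\|\geq t(s).
\end{equation*}
We may assume that $x_j\to x$ and $q_j\to q$. Then $x\in\Gamma$ and $\gamma(q,s)$ is its foot. Subtracting the two inequalities, dividing by $\delta_j$ and passing to the limit, we get
\begin{equation*}
\la Z(x)-\partial_s\gamma(q,s),\nu_E(x)\ra\leq t'(s)\,h(\nu_E(x)).
\end{equation*}
This contradicts the choice of $Z$ and proves the claim.

By Lemma \ref{lem:reg}(2), the left hand side of \eqref{eq:upper} is at most $\int_\Gamma H_E(w+\eta)$. Letting $\eta\downarrow0$ and $w\downarrow\overline v$ we obtain \eqref{eq:upper}. Reversing the parameter gives \eqref{eq:lower}.

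{\it Lipschitz continuity.} Fix $L$ and consider the nondecreasing function $t\mapsto c(L^t)$. It is continuous from the left, because the union of the hulls $E(L,\tau)$, $\tau<t$, contains $L^t$ and perimeter is lower semicontinuous. By \eqref{eq:upper} its upper right derivative is at most
\begin{equation*}
\frac{n+1}{t\rho}\,c(L^t)\max_{\mathbb S^n}h.
\end{equation*}
Hence it is Lipschitz on compact subintervals of $(0,\infty)$, uniformly for $L$ in a fixed ball. If the Hausdorff distance between $L$ and $\tilde L$ is at most $\delta$, then $L^t\subset \tilde L^{t+\delta/\rho}$. Thus $c(L^t)$ is locally Lipschitz in the pair $(L,t)$, and so $g$ is locally Lipschitz.
\end{proof}

\section{Properties of minimizing hulls}

Both properties below come from the invariance of perimeter under translations. The first one says that contact, once lost, is not regained at a larger radius.

\begin{proposition}\label{prop:shrink}
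Let $0<a<b$, $z\in L$, and let $u$ be a unit vector. If $z+a\nabla h(u)\in E(L,a)$, then $z+b\nabla h(u)\in E(L,b)$.
\end{proposition}

\begin{proof}
Put $w=(b-a)\nabla h(u)$. By convexity of $B$ we have $L^a+w\subset L^b$. Hence $E(L,a)+w\subset E(L,b)$.
\end{proof}

\begin{proposition}\label{prop:concave}
Let $e$ be a unit vector and $U_s=(L+[-s,s]e)^t$. Then $s\mapsto c(U_s)$ is concave on $[0,\infty)$.
\end{proposition}

\begin{proof}
Let $0\leq\delta\leq s$. The union of the sets $U_s\pm\delta e$ is $U_{s+\delta}$, and their intersection contains $U_{s-\delta}$. By \eqref{eq:submod},
\begin{equation*}
c(U_{s+\delta})+c(U_{s-\delta})\leq2c(U_s).
\end{equation*}
The function is continuous by Theorem \ref{thm:var}, hence concave.
\end{proof}

\section{Mixed curvatures of hypersurfaces}

Let $X:\Sigma\to\R^{n+1}$ be an immersion of a closed $n$--manifold with a unit normal field $\nu$. On the tangent spaces we have two endomorphisms, $S$ and $S_B=D^2h(\nu)S$. In the notation of \cite{AKN}, their mixed symmetric functions are defined by
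\begin{equation*}
\det(1+rS+tS_B)=\sum_{j+k\leq n}\sigma_{(j,k)}r^jt^k.
\end{equation*}
We have $\sigma_{(1,0)}=H$ and, by the Gauss equation ${\rm Ric}=HS-S^2$,
\begin{equation}\label{eq:s11}
\sigma_{(1,1)}=\tr S\,\tr S_B-\tr(SS_B)=\tr\big(D^2h(\nu)\,{\rm Ric}\big).
\end{equation}
Thus $\sigma_{(1,1)}\geq0$ on convex hypersurfaces. If $B$ is the unit ball, then $\sigma_{(1,1)}=2\sigma_2$ is the scalar curvature.

Put $X_t=X+t\nabla h(\nu)$. Its differential is $1+tS_B$. For small $t$ it is therefore an immersion with unit normal $\nu$, Jacobian $\det(1+tS_B)$ and shape operator $S(1+tS_B)^{-1}$. The product of its mean curvature and its Jacobian equals
\begin{equation}\label{eq:F}
F_t=\frac{d}{dr}\det(1+rS+tS_B)_{r=0}=\sum_{k=0}^{n-1}\sigma_{(1,k)}t^k.
\end{equation}

The following definition lets us treat embedded and immersed hypersurfaces together. Let $\Omega$ be a nonempty compact set. We say that $(\Sigma,X,\nu)$ is an {\it outer hypersurface} of $\Omega$ if $\partial\Omega\subset X(\Sigma)$ and, whenever $u$ is an exterior normal of $\Omega$ at $z$, there is $p\in\Sigma$ with $X(p)=z$ and $\nu(p)=u$. Notice that then $|\partial\Omega|=0$. Put
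\begin{equation*}
M_h(\Sigma)=\int_\Sigma h(\nu)H^+,\qquad M(\Sigma)=\int_\Sigma H^+.
\end{equation*}

\begin{rmk}\label{rmk:examples}
There are two basic examples.
\begin{enumerate}
\item The boundary of a compact smooth domain $\Omega$ is an outer hypersurface of $\Omega$.
\item Let $\Sigma_0$ be any closed immersed hypersurface, not necessarily connected or orientable. The set $\Omega$ {\it enclosed} by $\Sigma_0$ is the complement of the unbounded component of the complement of its image. A ball which touches $\Omega$ from outside is tangent to $\Sigma_0$. Hence the unit normal bundle $\Sigma$, a double cover of $\Sigma_0$, is an outer hypersurface of $\Omega$. The vector $H\nu$ does not depend on the sign of $\nu$, and
\begin{equation*}
M_h(\Sigma)=\int_{\Sigma_0}h(H\nu),\qquad M(\Sigma)=\int_{\Sigma_0}|H|.
\end{equation*}
\end{enumerate}
\end{rmk}

\begin{lemma}\label{lem:cover}
Let $\Sigma$ be an outer hypersurface of a compact set $\Omega\subset L$, let $A\subset \Omega$ be a Borel set, and let $t$ be so small that $X_\tau$ is an immersion for $0\leq \tau\leq t$. Denote by $\Gamma_A$ the set of contact points of $L^t$ whose foot lies in $A$. Then, for every continuous $f\geq0$ on $\mathbb S^n$,
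\begin{equation*}
\int_{\Gamma_A}f(\nu_E)H_E\leq\int_{X^{-1}(A)}f(\nu)F_t^+.
\end{equation*}
\end{lemma}

\begin{proof}
If $x\in\Gamma_A$, then $\nu_E(x)$ is an exterior normal of $\Omega$ at the foot of $x$. By \eqref{eq:foot} there is $p\in X^{-1}(A)$ with $X_t(p)=x$ and $\nu(p)=\nu_E(x)$. Apply the area formula to $X_t$ on the set of all such $p$, and use Lemma \ref{lem:reg}(3) and $H_E\geq 0$.
\end{proof}

\section{Integral formulas}

Let $K_0\subset \Int K_1$ be compact smooth domains and $W=K_1\setminus\Int K_0$. Let $\varphi:W\to[0,1]$ be a smooth function without critical points such that $\partial K_0=\{\varphi=0\}$ and $\partial K_1=\{\varphi=1\}$. Put $K_s=K_0\cup\{\varphi\leq s\}$. The hypersurfaces $\partial K_s$ foliate $W$ and move with normal speed $v=1/|\nabla\varphi|$. On $W$ the symbols $\nu$, $H$, $\sigma_{(1,k)}$ and $F_t$ refer to the leaves. We assume that
\begin{equation}\label{eq:end}\tag{E}
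K_1\textrm{ is star-shaped, and }H\geq0,\ \sigma_2\geq0\textrm{ on }\partial K_1.
\end{equation}
This holds, for example, when $K_1$ is convex.

Since $\la\nabla h(\nu),\nu\ra=h(\nu)>0$, the tubular neighborhood theorem gives $t_0>0$ such that, for all $s$ and all $0<t\leq t_0$, the map $z\mapsto z+t\nabla h(\nu(z))$ is a diffeomorphism of $\partial K_s$ onto $\partial K_s^t$. By the first variation of area,
\begin{equation}\label{eq:firstvar}
\partial_sP(K_s^t)=\int_{\partial K_s}vF_t,\qquad \partial_tP(K_s^t)=\int_{\partial K_s}h(\nu)F_t.
\end{equation}
Comparing the mixed derivatives at $t=0$ and using the coarea formula, we get the weighted form of \eqref{eq:Reilly},
\begin{equation}\label{eq:weighted}
\int_{\partial K_1}h(\nu)H-\int_{\partial K_0}h(\nu)H=\int_W\sigma_{(1,1)}.
\end{equation}

\begin{lemma}\label{lem:end}
For small $t>0$ we have $c(K_1^t)=P(K_1^t)$.
\end{lemma}

\begin{proof}
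On $\partial K_1$ we have $|S|^2=H^2-2\sigma_2\leq H^2$. Hence $F_t\geq H-Ct|S|^2\geq0$ for small $t$. So $K_1^t$ is mean convex, and it is still star-shaped. Outside $K_1^t$ let $\xi$ be the unit normal field of the dilates of its boundary. Then ${\rm div}\,\xi\geq0$ there. Extend $\xi$ smoothly to $K_1^t$ with $|\xi|\leq1$. For the hull $E$ of $K_1^t$ we get
\begin{equation*}
P(E)\geq\int_E{\rm div}\,\xi\geq\int_{K_1^t}{\rm div}\,\xi=P(K_1^t).\qedhere
\end{equation*}
\end{proof}

Let $\Omega\subset K_1$ be compact with $|\partial\Omega|=0$. Put $L_s=\Omega\cup K_s$ and
\begin{equation*}
N_t(s)=\{z\in\partial K_s:\ z+t\nabla h(\nu(z))\in E(L_s,t)\}.
\end{equation*}
This is an open subset of the leaf. It contains $\partial K_s\cap\Int\Omega$, and by Proposition \ref{prop:shrink}
\begin{equation}\label{eq:nested}
N_a(s)\subset N_b(s)\quad\textrm{for }a<b.
\end{equation}

\begin{proposition}\label{prop:formula}
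For small $t>0$,
\begin{equation}\label{eq:formula}
c\big((\Omega\cup K_0)^t\big)-P(K_0^t)=\int_0^1\Big(\int_{N_t(s)}v\sum_{k=0}^{n-1}\sigma_{(1,k)}t^k\Big)ds.
\end{equation}
Moreover, for every $s$ we have $F_t\geq0$ almost everywhere on $\partial K_s\setminus N_t(s)$.
\end{proposition}

\begin{proof}
Extend $\nabla\varphi/|\nabla\varphi|^2$ to a smooth vector field with compact support. Its flow $f_s$ maps $K_0$ onto $K_s$. We apply Theorem \ref{thm:var} with constant $t$. For $Q$ we take the disjoint union of $\Omega$ and $K_0$, with $\gamma(q,s)=q$ on $\Omega$ and $\gamma(q,s)=f_s(q)$ on $K_0$. Then $g(s)=c(L_s^t)$.

Fix $s$. If a contact point $x$ has its foot $z$ in $K_s$, then $z\in\partial K_s$ and $\nu_E(x)=\nu(z)$. By \eqref{eq:foot}, $z\notin N_t(s)$. Conversely, if $z\in\partial K_s\setminus N_t(s)$, then $x=z+t\nabla h(\nu(z))$ is a contact point with foot $z$. Thus $z\mapsto z+t\nabla h(\nu(z))$ maps $\partial K_s\setminus N_t(s)$ bijectively onto the set of contact points with foot in $K_s$. By Lemma \ref{lem:reg}(3) it pulls the measure $H_E\,d\Hd^n$ back to $F_t\,d\Hd^n$. This proves the last assertion.

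At a contact point with foot $z$ we have
\begin{equation*}
\overline v=\underline v=0\quad\textrm{if }z\notin K_s,\qquad \overline v=\underline v=v(z)\quad\textrm{if }z\in K_s\setminus\Omega.
\end{equation*}
In the remaining case $z\in\partial K_s\cap\partial\Omega$. By the coarea formula this set is $\Hd^n$--null for almost every $s$. Hence \eqref{eq:upper} and \eqref{eq:lower} give
\begin{equation*}
g'(s)=\int_{\partial K_s\setminus N_t(s)}vF_t\quad\textrm{for almost every }s.
\end{equation*}
By \eqref{eq:firstvar}, the Lipschitz function $P(K_s^t)-g(s)$ has derivative $\int_{N_t(s)}vF_t$ almost everywhere. Since $L_1=K_1$, it vanishes at $s=1$ by Lemma \ref{lem:end}. Integration over $s$ yields \eqref{eq:formula}.
\end{proof}

We can now prove the main inequality. Notice that $\Omega$ need not contain $K_0$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:end} and that $H\geq0$ on $\partial K_0$. Let $(\Sigma,X,\nu)$ be an outer hypersurface of a compact set $\Omega\subset K_1$, and let $\Sigma'=\Sigma\setminus X^{-1}(\Int K_0)$. Then
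\begin{equation}\label{eq:main}
\int_{\Sigma'}h(\nu)H^+\geq\int_{\partial K_0\cap\Omega}h(\nu)H+\int_{W\cap\Omega}\sigma_{(1,1)}-\int_{W\setminus\Omega}\sigma_{(1,1)}^-.
\end{equation}
\end{theorem}

\begin{proof}
Denote the left hand side of \eqref{eq:formula} by $D(t)$, and let $0<a<b$ be small. We estimate $D(b)-D(a)$ from both sides. The constants $C$ below do not depend on $a$, $b$, $s$ or $t$.

{\it Lower bound.} By \eqref{eq:nested} and the last assertion of Proposition \ref{prop:formula}, $\int_{N_a(s)}vF_a\leq\int_{N_b(s)}vF_a$. Therefore, by \eqref{eq:F},
\begin{align*}
\int_{N_b(s)}vF_b-\int_{N_a(s)}vF_a&\geq\int_{N_b(s)}v(F_b-F_a)\\
&\geq(b-a)\Big(\int_{N_b(s)}v\,\sigma_{(1,1)}-Cb\Big).
\end{align*}
Since $N_b(s)$ contains $\partial K_s\cap\Int\Omega$,
\begin{equation*}
\int_{N_b(s)}v\,\sigma_{(1,1)}\geq\int_{\partial K_s\cap\Int\Omega}v\,\sigma_{(1,1)}-\int_{\partial K_s\setminus\Int\Omega}v\,\sigma_{(1,1)}^-.
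\end{equation*}
We integrate over $s$ and use \eqref{eq:formula}, the coarea formula and $|\partial\Omega|=0$. This gives
\begin{equation}\label{eq:Dlower}
\frac{D(b)-D(a)}{b-a}\geq\int_{W\cap\Omega}\sigma_{(1,1)}-\int_{W\setminus\Omega}\sigma_{(1,1)}^--Cb.
\end{equation}

{\it Upper bound.} Apply Theorem \ref{thm:var} to the fixed set $L_0=\Omega\cup K_0$ with growing radius. For almost every $t$,
\begin{equation*}
\frac{d}{dt}c(L_0^t)=\int_\Gamma h(\nu_E)H_E.
\end{equation*}
The foot of a contact point lies either in $\Omega\setminus\Int K_0$ or in $\partial K_0\setminus\Omega$. We use Lemma \ref{lem:cover} for $\Sigma$ in the first case and for $\partial K_0$ in the second. Together with \eqref{eq:firstvar} and $H\geq0$ on $\partial K_0$, this gives
\begin{align*}
D'(t)&\leq\int_{\Sigma'}h(\nu)F_t^++\int_{\partial K_0\setminus\Omega}h(\nu)F_t^+-\int_{\partial K_0}h(\nu)F_t\\
&\leq\int_{\Sigma'}h(\nu)H^+-\int_{\partial K_0\cap\Omega}h(\nu)H+Ct.
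\end{align*}
Averaging over $[a,b]$, comparing with \eqref{eq:Dlower} and letting $b\to0$ we obtain \eqref{eq:main}.
\end{proof}

If all leaves have $H\geq0$ and $\sigma_{(1,1)}\geq0$, the last term of \eqref{eq:main} vanishes. By \eqref{eq:weighted}, equality then holds for every pair $\Omega=K_s$, $\Sigma=\partial K_s$.

\section{Consequences and special cases}

Throughout this section $\Sigma$ is an outer hypersurface of a compact set $\Omega$. By Remark \ref{rmk:examples}, each lower bound for $M(\Sigma)$ applies to $\int H^+$ for boundaries of smooth domains, and to $\int|H|$ for closed immersed hypersurfaces.

\subsection{Enclosed convex bodies}

The first consequence is local. The part of $\Sigma$ outside a convex body carries at least as much mean curvature as the part of the boundary of that body which it covers.

\begin{cor}\label{cor:local}
For every convex body $K$ with smooth boundary, in any position,
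\begin{equation*}
\int_{\Sigma\setminus X^{-1}(\Int K)}h(\nu)H^+\geq\int_{\partial K\cap\Omega}h(\nu)H.
\end{equation*}
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to the Euclidean parallel bodies of $K_0=K$. Their boundaries have $\sigma_{(1,1)}\geq0$ by \eqref{eq:s11}.
\end{proof}

For an arbitrary convex body $K$ define
\begin{equation*}
M_h(K)=\frac{d}{dt}P(K+tB)_{t=0+}=n(n+1)V(K[n-1],B,\mathbb B),
\end{equation*}
where $V$ is the mixed volume and $\mathbb B$ the unit ball \cite{Sch}. This quantity is continuous in $K$ and $B$, and it equals $\int_{\partial K}h(\nu)H$ for smooth $K$ by \eqref{eq:firstvar}. When $B=\mathbb B$ we denote it by $M(K)$.

\begin{cor}\label{cor:enclosure}
Let $K\subset\Omega$ be a convex body. Then
\begin{equation}\label{eq:weightedenclosure}
M_h(\Sigma)\geq M_h(K)
\end{equation}
for the support function $h$ of any compact convex set containing the origin. Moreover,
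\begin{equation}\label{eq:deficit}
M(\Sigma)\geq M(K)+\frac{n(n-1)}{36\,({\rm diam}\,\Omega)^4}\int_\Omega{\rm dist}(x,K)^2\,dx.
\end{equation}
In particular, for a compact smooth domain $\Omega\supset K$ the equality $\int_{\partial\Omega}H^+=M(K)$ holds only if $\Omega=K$.
\end{cor}

\begin{proof}
Approximate $K$ from inside by smooth convex bodies, and $h$ uniformly on $\mathbb S^n$ by support functions as in Section 2. Then \eqref{eq:weightedenclosure} follows from Corollary \ref{cor:local}.

For \eqref{eq:deficit} we may again assume that $K$ is smooth, and that $0\in\Int K$. Put $R=2\,{\rm diam}\,\Omega$ and $d={\rm dist}(\cdot,K)$. Consider the convex bodies
\begin{equation*}
\{x:\ d(x)+\tau|x|^2\leq\tau R^2\},\qquad 0\leq\tau\leq1/R.
\end{equation*}
The first one is $K$ and the last one contains $\Omega$. Their boundaries are the level sets of $d/(R^2-|x|^2)$ outside $\Int K$. The gradient of this function is a positive multiple of $\nabla d+2\tau x$, which does not vanish because $\la\nabla d,x\ra>0$. Since $d$ is convex, the principal curvatures of the leaves are at least
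\begin{equation*}
\frac{2\tau}{|\nabla d+2\tau x|}\geq\frac{2\tau}{3}\geq\frac{2d}{3R^2}.
\end{equation*}
Hence $2\sigma_2\geq 4n(n-1)d^2/(9R^4)$, and Theorem \ref{thm:main} with $B=\mathbb B$ gives \eqref{eq:deficit}. The last assertion follows because a smooth domain is the closure of its interior.
\end{proof}

It suffices that $K$ be enclosed in measure.

\begin{cor}
Let $\Sigma_j$ be outer hypersurfaces of compact sets $\Omega_j$, and let $K$ be a convex body with $|K\setminus\Omega_j|\to0$. Then
\begin{equation*}
\liminf_{j\to\infty}M_h(\Sigma_j)\geq M_h(K)
\end{equation*}
for every $B$ as in Section 2.
\end{cor}

\begin{proof}
We may assume that $K$ is smooth and $0\in\Int K$. Fix $0<\varepsilon<1$ and use the foliation by the boundaries of $\lambda K$, $\lambda\geq\varepsilon$. By Theorem \ref{thm:main},
\begin{equation*}
M_h(\Sigma_j)\geq\int_{\Omega_j\cap (K\setminus\varepsilon K)}\sigma_{(1,1)}.
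\end{equation*}
By \eqref{eq:weighted} the right hand side tends to $(1-\varepsilon^{n-1})M_h(K)$. Now let $\varepsilon\to0$.
\end{proof}

\subsection{Domains with nonnegative scalar curvature}

A star-shaped mean convex domain has the least perimeter among all larger sets, as in Lemma \ref{lem:end}. The following is the counterpart of this fact for the total mean curvature.

\begin{cor}\label{cor:star}
Let $K$ be a compact smooth star-shaped domain with $H>0$. The following conditions are equivalent:
\begin{enumerate}
\item the scalar curvature of $\partial K$ is nonnegative;
\item $\int_{\Sigma_0}|H|\geq\int_{\partial K}H$ for every closed immersed hypersurface $\Sigma_0$ which encloses $K$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (1). The dilates of $K$ about its center satisfy \eqref{eq:end} and have $\sigma_2\geq0$. So (2) follows from Theorem \ref{thm:main} with $B=\mathbb B$ and $K_0=K$.

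Conversely, suppose that $\sigma_2<0$ on a nonempty open subset of $\partial K$. Push $\partial K$ outward with a speed $v\geq0$, $v\not\equiv0$, supported in this subset. For a short time the hypersurface still has $H>0$. It encloses $K$, and by \eqref{eq:Reilly} its total mean curvature is smaller.
\end{proof}

\subsection{Projections of codimension two}

In the case $h=1$ there is a second argument, which needs no convex body at all. Let $G(n+1,n-1)$ be the Grassmannian of $(n-1)$--dimensional subspaces with its invariant probability measure, and let $\pi_V$ be the orthogonal projection onto $V$.

\begin{theorem}\label{thm:proj}
We have
\begin{equation}\label{eq:proj}
M(\Sigma)\geq2\pi n\int_{G(n+1,n-1)}\Hd^{n-1}(\pi_V\Omega)\,dV.
\end{equation}
Equality holds for the boundary of every smooth convex body.
\end{theorem}

\begin{proof}
Let $B=\mathbb B$. Fix a small $t>0$ and a unit vector $e$, and put
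\begin{equation*}
U_s=(\Omega+[-s,s]e)^t,\qquad m_t(e)=\int_\Sigma|\la\nu,e\ra|F_t^+.
\end{equation*}
Apply \eqref{eq:upper} at $s=0$ with $Q=\Omega\times[-1,1]$ and $\gamma((z,\tau),s)=z+s\tau e$. Here $\overline v=|\la\nu_E,e\ra|$. By Lemma \ref{lem:cover}, the right derivative of $c(U_s)$ at $0$ is at most $m_t(e)$. Proposition \ref{prop:concave} then gives
\begin{equation}\label{eq:linear}
c(U_s)\leq c(U_0)+s\,m_t(e)\quad\textrm{for all }s\geq0.
\end{equation}

Next we bound $c(U_s)$ from below. Let $\Delta\subset e^\perp$ be the projection of the open set $\Omega^t$, and let $R$ bound $|x|$ on $\Omega^t$. Then $U_s$ contains $\Delta+\tau e$ whenever $|\tau|<s-R$. Let $A_\tau\subset e^\perp$ be the slice of the hull of $U_s$ at height $\tau$. By the slicing inequality for perimeter \cite[Chapter 18]{Mag},
\begin{equation}\label{eq:slice}
c(U_s)\geq\int_{|\tau|<s-R}P(A_\tau)\,d\tau,
\end{equation}
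where $P(A_\tau)$ is the perimeter in $e^\perp$.

Each $A_\tau$ in \eqref{eq:slice} is bounded and contains $\Delta$. Let $e'\in e^\perp$ be a unit vector and $V=\{e,e'\}^\perp$. A line parallel to $e'$ which meets $\Delta$ meets $A_\tau$ in a bounded set of positive length. On such a line the indicator of $A_\tau$ has variation at least $2$. Thus, if $P(A_\tau)<\infty$,
\begin{equation*}
\int_{\partial^*A_\tau}|\la\nu_{A_\tau},e'\ra|\geq2\Hd^{n-1}(\pi_V\Omega).
\end{equation*}
Let $\omega_k$ be the volume of the unit ball of $\R^k$. The mean of $|\la\cdot,u\ra|$ over the unit sphere of $\R^k$, for $|u|=1$, is $\alpha_k=2\omega_{k-1}/(k\omega_k)$. Averaging over $e'$ we get
\begin{equation*}
P(A_\tau)\geq\frac{2}{\alpha_n}\int\Hd^{n-1}(\pi_V\Omega)\,de'.
\end{equation*}

Insert this into \eqref{eq:slice}, compare with \eqref{eq:linear}, and let first $s\to\infty$ and then $t\to0$. The result is
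\begin{equation*}
\int_\Sigma|\la\nu,e\ra|H^+\geq\frac{4}{\alpha_n}\int\Hd^{n-1}(\pi_V\Omega)\,de'.
\end{equation*}
Averaging over $e$ gives \eqref{eq:proj}, because
\begin{equation*}
\frac{4}{\alpha_n\alpha_{n+1}}=\frac{n(n+1)\omega_{n+1}}{\omega_{n-1}}=2\pi n.
\end{equation*}
For convex bodies, equality in \eqref{eq:proj} is Kubota's formula \cite{Sch}.
\end{proof}

For $n=2$ and connected $\Omega$ the projections are intervals, and \eqref{eq:proj} is the mean width estimate mentioned in the Introduction. In every dimension it contains the case $h=1$ of \eqref{eq:weightedenclosure}.

\section{Appendix -- Regularity of the hull}

We prove Lemma \ref{lem:reg}. The argument is the usual one for obstacles satisfying an interior ball condition (compare \cite{BM}).

We use the following facts \cite[Chapters 21, 26 and 28]{Mag}. Suppose that a set $E$ of finite volume and finite perimeter satisfies
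\begin{equation}\label{eq:almost}
P(E)\leq P(F)+\Lambda|E\triangle F|
\end{equation}
for all $F$ of finite volume. Then $E$ satisfies uniform density estimates. In particular it has a bounded open representative as described in the lemma. Its blow-ups at boundary points are perimeter minimizing cones. If one of them is a half-space, the boundary is a $C^{1,\alpha}$ graph near that point. We also use that a perimeter minimizing cone with its vertex on its boundary, which contains a half-space bounded by a hyperplane through the vertex, is that half-space \cite[Theorem 15.5]{Giu}.

\begin{proof}[Proof of Lemma \ref{lem:reg}]
Put $\Lambda=(n+1)/(t\rho)$. Let $O$ be a ball with center $x_0$ and radius $t\rho$. The divergence theorem for the field $(x-x_0)/(t\rho)$ gives $P(F\cap O)\geq\Lambda|F\cap O|$ and $P(O)=\Lambda|O|$. Hence
\begin{equation*}
P(F\cup O)\leq P(F)+P(O)-P(F\cap O)\leq P(F)+\Lambda|O\setminus F|.
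\end{equation*}
The set $L^t$ is a countable union of such balls. Adding them one at a time and using lower semicontinuity, we get for the hull $E$
\begin{equation}\label{eq:onesided}
P(E)\leq P(F\cup L^t)\leq P(F)+\Lambda|L^t\setminus F|\leq P(F)+\Lambda|E\setminus F|.
\end{equation}
So \eqref{eq:almost} holds. At a point of $\Gamma$ the set $E$ contains a touching ball. Every blow-up there contains a half-space and is therefore a half-space. This proves (1).

Near a point of $\Gamma$ write $E$ as the subgraph of a $C^1$ function $u$. Let $\psi\geq0$ be a test function. Comparing $E$ in \eqref{eq:onesided} with the subgraphs of $u\pm\delta\psi$, we obtain
\begin{equation*}
0\leq\int\frac{\la\nabla u,\nabla\psi\ra}{\sqrt{1+|\nabla u|^2}}\leq\Lambda\int\psi.
\end{equation*}
Thus the graph has weak mean curvature $H_E$ with $0\leq H_E\leq\Lambda$. The equation is uniformly elliptic, since $\nabla u$ is locally bounded. By the method of difference quotients $u\in W^{2,2}_{\rm loc}$. Hence $H_E$ is given almost everywhere by the classical expression, and the first variation formula holds on the graph. Off $\overline{L^t}$ the set $E$ locally minimizes perimeter, so its first variation vanishes there. A partition of unity now gives (2).

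For (3), write $Y$ near $p$ as the graph of a smooth function $\tilde u$ over the same hyperplane as $u$. The first and second derivatives of the $W^{2,2}$ function $u-\tilde u$ vanish almost everywhere on its zero set. So the two mean curvatures agree almost everywhere on this set, and countably many such neighborhoods cover the points in question.
\end{proof}

\end{document}
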